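\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Rep}{{\mathcal R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
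\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\groth}{{\mathcal G}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\wh}{\widehat}
\newcommand{\wb}{\overline}

\begin{document}

\title{Quiver coefficients for arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a finite quiver $Q$ with vertices $1,\dots,n$, in which the
arrow $a$ goes from $t(a)$ to $h(a)$.  We work over $\C$.  Given
$e\in\N^n$, put $E_i=\C^{e_i}$ and $M_i=\bigoplus_{h(a)=i}E_{t(a)}$.
The group $\bG=\prod\GL(E_i)$ acts on the space
$V=\bigoplus\Hom(M_i,E_i)$ of representations, and its stable closed
irreducible subvarieties are called quiver cycles.  For a quiver
without oriented cycles, Buch \cite{Bu} showed that the Grothendieck
class of a quiver cycle $\Omega$ has a unique expansion
\begin{equation}\label{E:intro}
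 [\cO_\Omega]=\sum_\mu c_\mu(\Omega)\,
 \groth_{\mu_1}(E_1-M_1)\cdots\groth_{\mu_n}(E_n-M_n)
\end{equation}
in stable Grothendieck polynomials with $\ell(\mu_i)\le e_i$.  The
integers $c_\mu(\Omega)$ are its \emph{quiver coefficients}.  They
were first studied in equioriented type A \cite{BF,BuG}, where their
signs were determined in \cite{KMS,BuA,Mi}.

The main theorem of \cite{Bu} is an algorithm.  Its input is a
sequence $\br$ of multiples of the unit vectors in $\N^n$.  This
sequence defines a variety $V_\br$ of representations equipped with a
flag, and a projection $\pi:V_\br\to V$.  The output is a tensor
$P_\br$ of Grothendieck polynomials that represents
$\pi_*[\cO_{V_\br}]$.  If $Q$ is a Dynkin quiver and $\pi$ is
Reineke's resolution of an orbit closure with rational singularities,
then $P_\br$ lists the quiver coefficients of this orbit closure
\cite[Thm.~6.1, Cor.~6.2]{Bu}.  The algorithm itself runs for every
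quiver and every sequence, and experiments led to the following
statement \cite[Conj.~6.4]{Bu}.

\begin{conj}[Buch]\label{C:buch}
For every quiver and every sequence $\br$, the signs of the
coefficients of $P_\br$ alternate with the degree.
\end{conj}

Our first goal is to extend Buch's theorem to all quivers, including
those with loops and oriented cycles.  Three things go wrong for such
quivers.  The class of a nilpotent orbit closure may be zero, the
products in \eqref{E:intro} may be linearly dependent, and an orbit
closure need not be the image of any of the maps $\pi$.  We therefore
allow the arrows to be twisted by characters of a torus, define the
coefficients through representations given by generators and
relations, and allow arbitrary dimension vectors as the entries of
$\br$.

With these changes, every nilpotent quiver cycle of every quiver has
canonical quiver coefficients.  They satisfy \eqref{E:intro}, and they
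agree with Buch's coefficients when those are defined.  Our main
formula, Theorem~\ref{T:formula}, computes them from any resolution
$V_\br\to\Omega$ given by a complete sequence, provided that $\Omega$
has rational singularities.  When $Q$ is an oriented cycle, it applies
to \emph{all} nilpotent orbit closures (Corollary~\ref{C:cyclic}).
Theorem~\ref{T:cycles} shows for any quiver that the coefficients of a
nilpotent cycle are non-negative in the lowest degree.  If the cycle
has rational singularities, then they are finite in number and
alternate in sign, jointly in the partitions and the twisting
parameters.  These are the properties that \cite[Conj.~1.1]{Bu} asks
for in the untwisted case without oriented cycles.

Our second goal is Conjecture~\ref{C:buch}.  We prove it for all
sequences when $Q$ is of Dynkin or extended Dynkin type, in any
orientation, and also when $Q$ has a loop at every vertex
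(Theorem~\ref{T:tame}).  For an arbitrary quiver we prove it whenever
the structure sheaf of the general fiber of $\pi$ has no odd
cohomology, in particular whenever $\pi$ is generically finite
(Theorem~\ref{T:signs}).  In all these cases a coefficient of degree
$p$ has the sign $(-1)^{p-\codim\pi(V_\br)}$.  The range of this sign
rule is sharp: for a connected quiver without oriented cycles, it
holds for all sequences \emph{if and only if} the quiver is of Dynkin
or extended Dynkin type.  The sequences that we construct for wild
quivers have all their signs reversed, so they still satisfy
Conjecture~\ref{C:buch}.  We do not settle that conjecture for all
sequences on wild quivers, and we do not address whether orbit
closures of type E have rational singularities.

Since \cite{Bu}, the Dynkin formula has been put in iterated residue
form by Rim\'anyi \cite{Ri} and Allman \cite{Al}, and Kinser, Knutson,
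and Rajchgot \cite{KKR} have given combinatorial formulas for all
orientations of type A.  For quivers with oriented cycles, the closest
construction known to us is that of Orr and Shimozono \cite{OS}.  Their
operators also carry arrow parameters, and compute Schur expansions of
Euler characteristics on the varieties $V_\br$.  For the quiver with a
single loop, the varieties $X_\Omega$ used below are Schubert varieties
in the affine Grassmannian.  In that case our untwisted signs are close
to the positivity results of \cite{LSS,BMS}.  Our proofs of sign rules
follow Brion's method \cite{Br}, with Koll\'ar's theorems \cite{Ko} as
the source of vanishing, and treat the twists by mixing spaces as in
\cite{AGM}.

Section~\ref{S:groth} collects facts about Grothendieck polynomials.
The coefficients are defined in section~\ref{S:coef}, and the formula
is proved in section~\ref{S:formula}.  Section~\ref{S:signs} deals
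with signs and finiteness for arbitrary quivers, and
section~\ref{S:tame} with the division into tame and wild quivers.

\section{Grothendieck polynomials}\label{S:groth}

We use the notation of \cite[\S2, \S4]{Bu}, and refer to
\cite{BuL,BuG} for the facts in this section.  Let
$\Gamma=\bigoplus\Z\,\groth_\lambda$ be the ring of stable
Grothendieck polynomials.  Each finite sequence of integers $I$ defines
an element $\groth_I\in\Gamma$, which is a combination of the
$\groth_\lambda$ with $\ell(\lambda)$ at most the length of $I$.

The lowest term of $\groth_\lambda(x_1,\dots,x_r)$ is the Schur
polynomial $s_\lambda$.  Its monomials of degree $p$ have the sign
$(-1)^{p-|\lambda|}$, and its degree in each variable is at most
$\lambda_1$.  By triangularity, the $\groth_\lambda(x_1,\dots,x_r)$
with $\lambda\subset(b)^r$ form a $\Z$-basis of the symmetric
polynomials of degree at most $b$ in each variable.

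The class $\groth_\lambda(\alpha)$ is defined for any virtual vector
bundle $\alpha$, where a line bundle $L$ contributes the variable
$1-L^{-1}$.  It does not change when a trivial bundle is added to
$\alpha$.  We have $\groth_\lambda(-B)=\groth_{\lambda'}(B^\vee)$ and
\begin{equation}\label{E:split}
 \groth_\nu(\alpha+\beta)=\sum_{\lambda,\mu\subset\nu}
 d^\nu_{\lambda\mu}\,\groth_\lambda(\alpha)\,\groth_\mu(\beta),
\end{equation}
where the $d^\nu_{\lambda\mu}$ are the coproduct coefficients of
$\Gamma$.  For bundles $B$ and $E$ of ranks $k$ and $r$, the Koszul
class of $\Hom(B,E)$ is
\begin{equation}\label{E:koszul}
 \Lambda(B,E):=\sum_p(-1)^p\bigl[\textstyle\bigwedge^p(B\otimes
 E^\vee)\bigr]=\groth_{(k)^r}(E-B).
\end{equation}
It is multiplicative on exact sequences in each argument.

Let $\rho$ be the projection from the Grassmann bundle of rank $r$
quotients of a bundle $F$, with universal sequence
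$0\to\cS\to F\to\cQ\to0$, and let $B$ be a bundle on the base.  The
factorization formula and the Gysin formula \cite[Thm.~7.3]{BuG} give
\begin{equation}\label{E:gysin}
 \rho_*\bigl(\Lambda(B,\cQ)\,\groth_\nu(\cQ)\,\groth_\sigma(\cS-B)\bigr)
 =\groth_{(c)^r+\nu,\,\sigma}(F-B),\qquad c=\rank B-\rank\cS,
\end{equation}
for all partitions $\sigma$ and $\nu$ with $\ell(\nu)\le r$; see the
proof of \cite[Prop.~6.7]{Bu}.

If $G$ is a product of general linear groups, we regard its
representation ring $\Rep(G)$ as a ring of power series in the
variables $1-L^{-1}$, where $L$ runs through the weights of the
standard representations.  By \cite[\S4.2]{Bu}, an identity in
$\Rep(G)$ can be checked on principal bundles over non-singular
varieties, so we may use \eqref{E:gysin} equivariantly.  It is shown in
the same place that the class of a stable subvariety of codimension $d$
in a representation has no terms of degree less than $d$.  The same
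then holds for an equivariant sheaf supported in codimension $d$,
because over a maximal torus it is filtered by twists of structure
sheaves of stable subvarieties of its support.

If $B$ is the tautological subbundle on $\Gr(k,W)$, then
$\groth_\mu(-B)$ is the class of the structure sheaf of a Schubert
variety of codimension $|\mu|$ when $\mu\subset(k)^{\dim W-k}$, and it
is zero otherwise.  Now let $\Pi$ be a product of Grassmannians, with
ample line bundle $\cL=\cO(1,\dots,1)$.  Write $\cO^w$ for its
Schubert classes, $|w|$ for their codimensions, and $S_w$ for the
opposite Schubert variety, of dimension $|w|$.  By \cite[\S8]{BuL},
\begin{equation}\label{E:dual}
 \chi\bigl(\Pi,\cO^v\cdot[\cO_{S_w}]\cdot\cL^{-1}\bigr)=\delta_{vw}.
\end{equation}

\section{Quiver coefficients}\label{S:coef}

\subsection{Twisted representations}

From now on $Q$ is any finite quiver.  Fix a torus $\bH=(\C^*)^s$,
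$s\ge0$, with basic characters $A_1,\dots,A_s$, and put
$z_j=1-A_j^{-1}$.  To each arrow $a$ we assign a character $A_a$, which
is either trivial or basic, and we put $z_a=1-A_a^{-1}$.  The untwisted
case is $s=0$.  For an $n$-tuple $E$ of vector spaces or bundles,
define the $n$-tuple $M(E)$ by
\[ M(E)_i=\bigoplus_{h(a)=i}E_{t(a)}\otimes A_a . \]
If $E$ has dimension vector $e$, we write $M(e)$ for the dimension
vector of $M(E)$.  For tuples we abbreviate
$\Hom(B,E)=\bigoplus\Hom(B_i,E_i)$, $\GL(E)=\prod\GL(E_i)$,
$\Lambda(B,E)=\prod\Lambda(B_i,E_i)$, and
$\groth_\mu(\alpha)=\prod\groth_{\mu_i}(\alpha_i)$.

The space of representations is $V=\Hom(M(E),E)$.  For a representation
$U$, let $JU$ be the image of its structure map $M(U)\to U$.  We call
$U$ \emph{nilpotent} if $J^lU=0$ for some $l$.  A \emph{quiver cycle}
is a closed irreducible subvariety of $V$ that is stable under
$\bG\times\bH$.  It is called nilpotent if all its points are
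nilpotent, which is automatic when $Q$ has no oriented cycles.

We consider formal sums
\[ P=\sum_{\mu,\kappa}c_{\mu,\kappa}\,z^\kappa\,
 \groth_{\mu_1}\otimes\dots\otimes\groth_{\mu_n},
 \qquad \kappa\in\N^s,\quad c_{\mu,\kappa}\in\Z, \]
and put $P(\alpha)=\sum c_{\mu,\kappa}z^\kappa\groth_\mu(\alpha)$.  The
\emph{degree} of $c_{\mu,\kappa}$ is $|\mu|+|\kappa|$.  We say that $P$
\emph{alternates from degree $d$} if its coefficients of degree less
than $d$ vanish and $(-1)^{|\mu|+|\kappa|-d}c_{\mu,\kappa}\ge0$ for all
$\mu$ and $\kappa$.

\subsection{Generators and relations}

Let $N\ge\max e_i$.  Choose spaces of generators $F_i=\C^N$ and spaces
of relations $B_i=\C^{k_i}$, where
\[ k_i=N+M(e)_i-e_i . \]
The free representation on $F$ is
$\wh F=F\oplus M(F)\oplus M(M(F))\oplus\cdots=F\oplus M(\wh F)$.

Let $V^\fr\subset V\times\Hom(F,E)$ be the open set of pairs $(\phi,f)$
for which $f(F)$ generates the representation $\phi$.  It is a
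principal $\bG$-bundle over a non-singular variety $X$ of dimension
$\sum e_ik_i$, which is projective over $V/\!/\bG$ \cite{ER}.  This
variety parametrizes the quotients of $\wh F$ with dimension vector
$e$, and we denote the universal quotient by $\cE$.

A nilpotent quiver cycle $\Omega$ defines the closed subvariety
$X_\Omega=(\Omega\times_VV^\fr)/\bG$ of $X$.  It is projective, since
$\Omega$ maps to a point of $V/\!/\bG$.  We can therefore form the
equivariant Euler characteristic
\[ \Theta_N=\chi\bigl(X_\Omega,\Lambda(B,\cE)\bigr)
 \in\Rep\bigl(\GL(F)\times\GL(B)\times\bH\bigr). \]
Here $\Lambda(B,\cE)$ is the Koszul class of the condition that a
quotient satisfies given relations $B\to\wh F$.  So $\Theta_N$ is a
degeneracy class for the locus where a representation, given by
generators and relations, has a quotient in $\Omega$.

\begin{prop}\label{P:stable}
There is a unique formal sum $P_\Omega$ such that
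$\Theta_N=P_\Omega(F-B)$ for all $N$.  It involves only partitions
with $\ell(\mu_i)\le e_i$.
\end{prop}

\begin{proof}
Put $R_i=(k_i)^{e_i}$.  For $\mu\subset R$, meaning that
$\mu_i\subset R_i$ for all $i$, define
\begin{equation}\label{E:cmu}
 c^N_\mu=\chi\Bigl(X_\Omega,\ \prod_i\sum_\lambda
 d^{R_i}_{\lambda\mu_i}\,\groth_\lambda(\cE_i)\Bigr)
 \in\Rep(\bH)\subset\Z[[z]] .
\end{equation}
Suppose that $K$ is a tuple of bundles of ranks $k_i$ on a variety $S$,
and let $p:S\times X_\Omega\to S$ be the projection.  Then
\eqref{E:split} and \eqref{E:koszul} give
\begin{equation}\label{E:kunneth}
 p_*\Lambda(K,\cE)=\sum_{\mu\subset R}c^N_\mu\,\groth_\mu(-K).
\end{equation}

Take $N'\ge N$, and mark the objects defined for $N'$ with a prime.
Let $S$ be the product of $n$ copies of the Grassmannian of rank $N$
quotients of $\C^{N'}$, with universal sequences
$0\to D_i\to\C^{N'}\to F_i\to0$.  On $S\times X'_\Omega$ the map
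$D\to\cE'$ is a regular section of $\Hom(D,\cE')$.  Indeed, before we
divide by $\bG$, it is given by the surjection of vector bundles
$\Hom(F',E)\to\Hom(D,E)$.  Its zero scheme is the bundle over $S$ with
fiber $X_\Omega$ that is associated to the bundles $F_i$.  The class on
$S$ defined by $\Theta_N$ is therefore
\begin{equation}\label{E:compare}
 p_*\Lambda(D\oplus B,\cE')
 =\sum_{\mu\subset R'}c^{N'}_\mu\,\groth_\mu(F-B).
\end{equation}

The classes $\groth_\mu(-B)$ are linearly independent for
$\mu\subset R$, and they vanish for the other $\mu\subset R'$.  By
restricting \eqref{E:compare} to a point of $S$, we find that
$c^{N'}_\mu=c^N_\mu$ for $\mu\subset R$.  Let $P_\Omega$ be the formal
sum with these stable coefficients.  As $N'$ grows, the class on $S$
determines $\Theta_N$ up to terms of arbitrarily high degree, so
\eqref{E:compare} gives $\Theta_N=P_\Omega(F-B)$.  Uniqueness follows
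from the independence of the non-zero classes $\groth_\mu(-B)$.
\end{proof}

\begin{defn}
The \emph{quiver coefficients} of a nilpotent quiver cycle $\Omega$ are
the coefficients $c_{\mu,\kappa}(\Omega)$ of $P_\Omega$.
\end{defn}

The next result shows that these are the coefficients of \cite{Bu} when
$s=0$ and $Q$ has no oriented cycles, since the expansion
\eqref{E:intro} is then unique.  The proof uses a resolution of the
diagonal of the kind found in \cite{Cr}.

\begin{prop}\label{P:class}
Every nilpotent quiver cycle satisfies $[\cO_\Omega]=P_\Omega(E-M(E))$.
\end{prop}

\begin{proof}
The map $F\oplus M(\cE)\to\cE$ on $X$ is surjective, so its kernel $K$
consists of bundles of ranks $k_i$.  Let $(\cE,\phi,f)$ and
$(\cE',\phi',f')$ be the universal objects on the two factors of
$X\times X$, and consider the bundle map
\[ \Hom(\cE,\cE')\to\Hom(F\oplus M(\cE),\cE'),\qquad
 u\mapsto\bigl(uf,\ u\phi-\phi'M(u)\bigr). \]
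It is injective on fibers, because a homomorphism that kills a set of
generators is zero.  Its cokernel is thus a vector bundle of rank
$\dim X$, with the same Grothendieck class as $\Hom(K,\cE')$.

The section $(f',0)$ of this cokernel vanishes on a scheme over
$X\times X$ exactly when that scheme carries a homomorphism
$u:\cE\to\cE'$ with $uf=f'$.  Such a homomorphism is surjective, hence
an isomorphism.  So the zero scheme is the diagonal, and the section is
regular.  The diagonal is flat over the second factor, so the Koszul
complex remains a resolution after restriction to $X\times X_\Omega$.
Now \eqref{E:kunneth} gives
\[ [\cO_{X_\Omega}]=\sum_{\mu\subset R}c^N_\mu\,
 \groth_\mu(\cE-M(\cE))
 \quad\text{in}\quad K_\bH(X)=K_{\bG\times\bH}(V^\fr). \]

It follows that
$[\cO_\Omega]-\sum_{\mu\subset R}c^N_\mu\groth_\mu(E-M(E))$ is a
combination of classes of sheaves on $V\times\Hom(F,E)$ supported
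outside $V^\fr$.  Since $V^\fr$ contains all pairs with $f$ surjective,
its complement has codimension greater than $N-\max e_i$.  The
difference therefore has no terms of degree at most $N-\max e_i$, and
we let $N$ tend to infinity.
\end{proof}

\section{A formula for quiver coefficients}\label{S:formula}

Let $\br=(r^1,\dots,r^m)$ be a sequence of vectors in $\N^n$ with
$\sum r^j\le e$.  We call it \emph{complete} if $\sum r^j=e$.  Define
$V_\br$ to be the variety of all pairs of a representation $\phi\in V$
and a flag of graded subspaces $E=E^0\supset E^1\supset\dots\supset
E^m$ such that
\[ \dim E^{j-1}/E^j=r^j\quad\text{and}\quad
 \phi(M(E^{j-1}))\subset E^j\qquad(1\le j\le m). \]
This is a vector bundle over a product of flag varieties, and the
projection $\pi:V_\br\to V$ is projective.  The image of $\pi$ is a
quiver cycle, which is nilpotent if $\br$ is complete.  By the
\emph{general fiber} of a map we always mean the fiber over a general
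point of its image.

For $r\in\N^n$ with $r\le e$, we define a $\Z[z]$-linear operator
$\Phi^e_r$ on $\Gamma^{\otimes n}[z]$.  Take variables
$x^i=(x^i_1,\dots,x^i_{r_i})$.  Let $y^i$ be the list of the elements
$z_a+(1-z_a)x^{t(a)}_p$, for all arrows $a$ with $h(a)=i$ and all
$p\le r_{t(a)}$.  By section~\ref{S:groth}, any sequences of partitions
$\mu$ and $\sigma$ give a unique finite expansion
\[ \prod_i\sum_\tau d^{\mu_i}_{\sigma_i\tau}\,\groth_\tau(y^i)
 =\sum_\nu b^\mu_{\sigma\nu}\prod_i\groth_{\nu_i}(x^i) \]
with $b^\mu_{\sigma\nu}\in\Z[z]$ and $\ell(\nu_i)\le r_i$.  Put
$c_i=M(e)_i-e_i+r_i$ and
\[ \Phi^e_r(\groth_{\mu_1}\otimes\dots\otimes\groth_{\mu_n})
 =\sum_{\sigma,\nu}b^\mu_{\sigma\nu}\,
 \bigotimes_{i=1}^n\groth_{(c_i)^{r_i}+\nu_i,\,\sigma_i}. \]
With $e^j=e-r^1-\dots-r^j$, we then define
\[ P_\br=\Phi^{e^0}_{r^1}\,\Phi^{e^1}_{r^2}\cdots
 \Phi^{e^{m-1}}_{r^m}(1\otimes\dots\otimes1)\in\Gamma^{\otimes n}[z]. \]
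This finite sum involves only partitions with $\ell(\mu_i)\le e_i$.  If
$s=0$ and every $r^j$ is supported at a single vertex, then $V_\br$,
$\Phi^e_r$, and $P_\br$ are the objects defined in \cite[\S5--6]{Bu}.

\begin{thm}\label{T:formula}
Let $Q$ be any quiver, let $\Omega=\pi(V_\br)$, and let $Y$ be the
general fiber of $\pi$.

\textup{(a)} We have $\pi_*[\cO_{V_\br}]=P_\br(E-M(E))$.

\textup{(b)} Assume that $\br$ is complete, that $\Omega$ has rational
singularities, and that $Y$ is connected with $H^j(Y,\cO_Y)=0$ for
$j>0$.  Then $P_\Omega=P_\br$.

\textup{(c)} If $\br$ is complete and $Y$ is a point, then $P_\Omega$
and $P_\br$ agree in degree $\codim\Omega$, whatever the singularities
of $\Omega$.
\end{thm}

The \emph{radical layering} of a nilpotent representation $U$ is the
sequence of dimension vectors of the quotients $J^{j-1}U/J^jU$.

\begin{cor}\label{C:cyclic}
Let $\br$ be the radical layering of a nilpotent representation in $V$,
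and let $\Omega$ be the closure of the set of all representations with
this layering.  Then $P_\Omega$ and $P_\br$ agree in degree
$\codim\Omega$, and they are equal if $\Omega$ has rational
singularities.  If $Q$ is an oriented cycle, then every nilpotent orbit
closure has this form and satisfies $P_\Omega=P_\br$.
\end{cor}

\begin{proof}
The equalities $\phi(M(E^{j-1}))=E^j$ define a non-empty open subset of
$V_\br$.  Its image is the set of representations with layering $\br$.
Any flag over such a representation satisfies $J^jE\subset E^j$, so it
is the radical filtration.  Thus $\pi(V_\br)=\Omega$ and $Y$ is a
point.

Let $Q$ be an oriented cycle, with arrows $i\to i+1$; resolutions of
this kind are used for such quivers in \cite{He}.  A nilpotent
representation is a direct sum of uniserial representations, and
$r^j_{i+j-1}$ counts the summands with top $i$ and length at least $j$.
So the layering determines the orbit.  By Lusztig
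\cite[\S11]{Lu}, see also \cite{Ma}, the orbit closure is isomorphic to
an open subset of an affine Schubert variety.  It therefore has
rational singularities \cite[Thm.~8.2.2]{Ku}.
\end{proof}

\begin{example}
Let $Q$ be a single loop, twisted by $A$, and let $\Omega$ be the cone
of nilpotent $2\times2$ matrices.  Then $\br=(1,1)$ and
\[ P_\Omega=\Phi^2_1(\groth_1)
 =z\,\groth_1+(1-z)(\groth_2+\groth_{1,1}-\groth_{2,1}). \]
The last bracket is $\groth_1^2$, and $\groth_1(E-M(E))=1-A^2$.  We
obtain $[\cO_\Omega]=(1-A)(1-A^2)$, which is the class of the complete
intersection cut out by the trace and the determinant.

For the oriented $2$-cycle with $e=(1,1)$, the origin has
$\br=((1,1))$ and $P_\Omega=\groth_1\otimes\groth_1$.  The complete
sequences allowed in \cite{Bu} produce only the two coordinate axes.
\end{example}

Since the expansion \eqref{E:intro} is no longer unique, part (b) of
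the theorem does not follow from part (a).  We obtain both parts from
the following variant of \cite[Prop.~6.7]{Bu}, in which the bundles $B$
are not tied to the bundles $F$.

\begin{lemma}\label{L:step}
Let $F$ and $B$ be tuples of vector bundles with $\rank F\ge r$ and
$\rank B-\rank F=M(e)-e$.  Let $\rho$ be the projection from the
product of the Grassmann bundles of rank $r_i$ quotients of the $F_i$,
with universal sequence $0\to\cS\to F\to\cQ\to0$.  For
$P\in\Gamma^{\otimes n}[z]$ we have
\[ \rho_*\bigl(\Lambda(B,\cQ)\cdot P(\cS+M(\cQ)-B)\bigr)
 =(\Phi^e_rP)(F-B). \]
\end{lemma}

\begin{proof}
If $x^i$ are the variables of $\cQ_i$, then $y^i$ are those of
$M(\cQ)_i$.  So \eqref{E:split} gives
$\groth_\mu(\cS+M(\cQ)-B)=\sum b^\mu_{\sigma\nu}\,
\groth_\nu(\cQ)\,\groth_\sigma(\cS-B)$.  Since
$\rank B_i-\rank\cS_i=c_i$, the lemma follows by applying
\eqref{E:gysin} at each vertex.
\end{proof}

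Let $T$ be the variety of chains of graded subspaces
$\wh F=U^0\supset U^1\supset\dots\supset U^m$ with
$JU^{j-1}\subset U^j$ and $\dim U^{j-1}/U^j=r^j$.  On $T$ we write
$\cE=\wh F/U^m$.

\begin{lemma}\label{L:tower}
For any sequence $\br$, the variety $T$ is non-singular, irreducible,
and projective, and $\chi(T,\Lambda(B,\cE))=P_\br(F-B)$.
\end{lemma}

\begin{proof}
Let $T_j$ be the variety of chains $U^0\supset\dots\supset U^j$.  Since
$\wh F=F\oplus M(\wh F)$ and $JU^j=M(U^j)$, we have an exact sequence
\[ 0\to K^j\to F\oplus M(\wh F/U^j)\to\wh F/U^j\to0,
 \qquad K^j=U^j/JU^j. \]
So $K^j$ is a tuple of vector bundles on $T_j$, with
$\rank B-\rank K^j=M(e^j)-e^j$.  The inequality $N\ge\max e_i$ gives
$\rank K^{j-1}\ge r^j$.

A choice of $U^j$ is a choice of a quotient $\cQ^j=K^{j-1}/\cS^j$ of
rank $r^j$.  Hence $T_j\to T_{j-1}$ is a product of Grassmann bundles.
The exact sequence shows that $[K^j]=[\cS^j]+[M(\cQ^j)]$, and we have
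$\Lambda(B,\cE)=\prod_j\Lambda(B,\cQ^j)$.  Now apply
Lemma~\ref{L:step} to the pairs $(K^{j-1},B)$ for $j=m,\dots,1$, and
use that $K^0=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:formula}, parts (a) and (b)]
Put $\cQ^j=E^{j-1}/E^j$ on the product of flag varieties.  If the
conditions defining $V_\br$ are imposed one at a time, then the $j$-th
condition defines the kernel of a surjection of vector bundles onto
$\Hom(M(E^{j-1}),\cQ^j)$.  So the class of $V_\br$ in the trivial
bundle with fiber $V$ is $\prod_j\Lambda(M(E^{j-1}),\cQ^j)$.  Since
\[ E^j+M(\cQ^j)-M(E^{j-1})=E^j-M(E^j), \]
part (a) follows by applying Lemma~\ref{L:step} to the pairs
$(E^{j-1},M(E^{j-1}))$ for $j=m,\dots,1$.

If $\br$ is complete, then $T=(V_\br\times_VV^\fr)/\bG$.  So $T$ maps
onto $X_\Omega$ with general fiber $Y$.  Under the assumptions of (b),
the variety $X_\Omega$ has rational singularities.  By
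\cite[Thm.~7.1]{Ko}, a surjection from a non-singular projective
variety to a projective variety with rational singularities sends $\cO$
to $\cO$ under derived pushforward, if its general fiber is connected
and has $H^j(\cO)=0$ for $j>0$.  The projection formula now gives
$\Theta_N=\chi(T,\Lambda(B,\cE))$, and (b) follows from
Lemma~\ref{L:tower} and Proposition~\ref{P:stable}.
\end{proof}

Part (c) is proved at the end of the next section.

\section{Alternating signs}\label{S:signs}

The two theorems of this section hold for every quiver and every choice
of twists.

\begin{thm}\label{T:signs}
Let $\br$ be any sequence, let $d$ be the codimension of $\pi(V_\br)$,
and let $Y$ be the general fiber of $\pi$.

\textup{(a)} If $H^j(Y,\cO_Y)=0$ for all odd $j$, then $P_\br$
alternates from degree $d$.

\textup{(b)} If $d=0$, $Y$ is connected, $H^j(Y,\cO_Y)=0$ for all even
$j>0$, and $\chi(Y,\cO_Y)\le0$, then $-P_\br$ alternates from degree
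$0$.
\end{thm}

\begin{thm}\label{T:cycles}
Let $\Omega$ be a nilpotent quiver cycle of codimension $d$.  Its
quiver coefficients vanish in degrees less than $d$ and are
non-negative in degree $d$.  If $\Omega$ has rational singularities,
then $P_\Omega$ is a finite sum that alternates from degree $d$.
\end{thm}

\subsection{Subvarieties of products of Grassmannians}

We first realize our coefficients as Schubert coefficients.  Let
$(X^*,P)$ stand for either $(T,P_\br)$ or $(X_\Omega,P_\Omega)$.  Fix
$l>m+\sum e_i+1$ and put $\wb F=\wh F/J^l\wh F$, so that $\cE$ is a
quotient of $\wb F$.

Let $S=(\bP^p)^s$, with the principal $\bH$-bundle for which the
character $A_j$ becomes the line bundle $\cO(1)$ of the $j$-th factor.
Let $X^*_S\to S$ be the associated bundle with fiber $X^*$.  On $S$,
each $\wb F_i$ becomes a direct sum of products of the $A_j$, which is
globally generated.  Choose surjections $W_i\otimes\cO_S\to\wb F_i$
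with $\dim W_i\ge k_i+e_i$, and set
\[ \Pi=S\times\prod_i\Gr(k_i,W_i). \]
We write $B_i$ also for the tautological subbundles on $\Pi$.

Let $Z\subset X^*_S\times_S\Pi$ be the zero scheme of $B\to\cE$.  It is
the product of the Grassmann bundles $\Gr(k_i,\ker(W_i\to\cE_i))$ over
$X^*_S$, and it is cut out by a regular section.  By
Lemma~\ref{L:tower} or Proposition~\ref{P:stable}, the projection
$f:Z\to\Pi$ satisfies
\begin{equation}\label{E:schubert}
 f_*[\cO_Z]=P(-B)=\sum c_{\mu,\kappa}\,z^\kappa\,\groth_\mu(-B).
\end{equation}
The non-zero classes $z^\kappa\groth_\mu(-B)$ are distinct Schubert
classes of $\Pi$, of codimension $|\mu|+|\kappa|$.  Thus any given
coefficient of $P$ is a Schubert coefficient of $f_*[\cO_Z]$, once $N$
and $p$ are large.

The next lemma compares $f$ with the original geometry.  Its proof uses
spaces of presentations, in the spirit of \cite{DF}.

\begin{lemma}\label{L:fibers}
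If $X^*=T$, then the images of $f$ and $\pi$ have the same codimension,
and the general fibers of $f$ and $\pi$ have the same numbers
$h^j(\cO)$.  If $X^*=X_\Omega$, then $f$ is birational onto an image of
codimension $\codim\Omega$.
\end{lemma}

\begin{proof}
In this proof $B$ is a tuple of vector spaces.  Put
$\Rel=\Hom(B,\wb F)$, and let $I\subset X^*\times\Rel$ be the locus
where the composite map $B\to\wb F\to\cE$ vanishes.  It is a vector
bundle over $X^*$, so it is irreducible.  A base change of $I\to\Rel$
along a smooth map from an irreducible variety, if it is non-empty and
irreducible, has the same general fibers and an image of the same
codimension.

The map $f$ becomes such a base change after we restrict to an open
subset of $S$ on which the $A_j$ are trivial, and pass to the frame
bundles of the tautological subbundles.  We will construct a second
smooth map $D\times V\to\Rel$, where $D$ is a connected group, along
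which $I$ pulls back to $D\times V_\br$ or to a variety mapping
bijectively onto $D\times\Omega$.  This will prove the lemma.

Identify $\Rel$ with the space of homomorphisms from
$\wb B=\wh B/J^l\wh B$ to $\wb F$.  The connected group
$D=\Aut(\wb F)\times\Aut(\wb B)$ acts compatibly on $\Rel$ and on $I$.
Write $F=E\oplus E'$ and $B=M(E)\oplus E'$.  For $\phi\in V$, define
$\psi_\phi\in\Rel$ by
\[ \psi_\phi(v)=v-\phi(v)\quad(v\in M(E)),\qquad
 \psi_\phi(v)=v\quad(v\in E'), \]
using the inclusions $M(E)\subset M(F)\subset\wb F$ and
$F\subset\wb F$.  The cokernel of $\psi_\phi$ is $U=E/J^lE$, where $E$
carries the representation $\phi$.  The chains of type $\br$ in $U$ are
the same as those in $E$.  Furthermore, $U$ has a quotient in $\Omega$
exactly when $\phi\in\Omega$, and this quotient is then $U$ itself.  So
the map $(\gamma,\phi)\mapsto\gamma.\psi_\phi$ pulls $I$ back as
claimed.

It remains to check that the differential of this map at $(1,\phi)$ is
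surjective.  The endomorphisms of $\wb B$ contribute all maps from $B$
to the kernel of $\wb F\to U$.  Modulo these, $\Rel$ becomes
$\Hom(M(E),U)\oplus\Hom(E',U)$.  The variations of $\phi$ give the
first summand, because $E\to U$ is surjective.  The endomorphisms of
$\wb F$ that vanish on $E$ give the second.
\end{proof}

\subsection{Signs of Schubert coefficients}

The following is a version of Brion's theorem \cite{Br} for maps with
fibers of positive dimension.

\begin{prop}\label{P:brion}
Let $f:Z\to\Pi$ be a map from a non-singular irreducible projective
variety to a product of Grassmannians.  Let $d=\codim f(Z)$, let $Y$ be
the general fiber, and write $f_*[\cO_Z]=\sum c_w\cO^w$.  Then $c_w=0$
for $|w|<d$, and
\[ (-1)^{|w|-d}c_w=\sum_j(-1)^ja_{w,j} \]
for integers $a_{w,j}\ge0$ that vanish whenever $H^j(Y,\cO_Y)=0$.  If
$d=0$ and $Y$ is connected, then $a_{w,0}=0$ for $|w|>0$.
\end{prop}

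\begin{proof}
Replace $S_w$ by a general translate, and let $\widetilde S\to S_w$ be
a resolution of singularities.  Put $\delta=\dim Y$.  By Kleiman's
theorem \cite{Kl}, the fiber product $Z'=Z\times_\Pi\widetilde S$ is
transversal.  It is either empty or non-singular of pure dimension
$|w|-d+\delta$, and it is empty if $|w|<d$.  Since Schubert varieties
have rational singularities, \eqref{E:dual} gives
$c_w=\chi(Z',\cL^{-1})$.

Choose a dense non-singular open subset of $f(Z)$ over which $f$ is
smooth, and a dense open subset of $S_w$ over which the resolution is
an isomorphism.  By Kleiman's theorem again, the part of $Z'$ over the
intersection of these two sets is dense.  So each component $Z''$ of
$Z'$ has a surjection $h:Z''\to\Sigma$ onto a subvariety
$\Sigma\subset\Pi$ of dimension $|w|-d$, and the general fiber of $h$
is a union of components of a general fiber of $f$.

By \cite[Thm.~2.1]{Ko}, the sheaves $R^ih_*\omega_{Z''}$ are torsion
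free on $\Sigma$, and they have no higher cohomology after a twist by
an ample line bundle.  Serre duality therefore gives
\[ \chi(Z'',\cL^{-1})=(-1)^{|w|-d}\sum_j(-1)^j\,
 h^0\bigl(\Sigma,R^{\delta-j}h_*\omega_{Z''}\otimes\cL\bigr). \]
Let $a_{w,j}$ be the sum of the $j$-th dimensions $h^0$ over all
components $Z''$.  By Serre duality on the fibers, the rank of
$R^{\delta-j}h_*\omega_{Z''}$ is at most $h^j(Y,\cO_Y)$.  This torsion
free sheaf is therefore zero when $H^j(Y,\cO_Y)=0$.

If $d=0$ and $Y$ is connected, then $Z'$ is irreducible and
$\Sigma=S_w$.  The trace map $R^\delta h_*\omega_{Z'}\to\omega_{S_w}$
is generically an isomorphism, so it is injective.  Hence
$a_{w,0}\le h^0(S_w,\omega_{S_w}\otimes\cL)=|\chi(S_w,\cL^{-1})|$.  By
\eqref{E:dual} this is zero for $|w|>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:signs}]
Take $X^*=T$, so that $Z$ is non-singular.  Both parts follow from
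\eqref{E:schubert}, Lemma~\ref{L:fibers}, and
Proposition~\ref{P:brion}.  In part (b) we also use that the
coefficient of degree zero is the rank $\chi(Y,\cO_Y)$ of
$f_*[\cO_Z]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cycles} and of
Theorem~\ref{T:formula}(c)]
Take $X^*=X_\Omega$.  By Lemma~\ref{L:fibers}, the class $f_*[\cO_Z]$
equals $[\cO_{f(Z)}]$ up to classes supported in codimension greater
than $d$.  So its Schubert coefficients vanish in degrees less than
$d$.  In degree $d$ they are the coefficients of the cohomology class
of $f(Z)$, which are non-negative.  In the situation of
Theorem~\ref{T:formula}(c), the map $f$ constructed from $T$ is also
birational, and it has the same image.  This proves that statement.

Assume that $\Omega$ has rational singularities.  Then so do $X_\Omega$
and $Z$.  We may therefore replace $Z$ by a resolution in
\eqref{E:schubert}, and Proposition~\ref{P:brion} shows that $P_\Omega$
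alternates from degree $d$.

To prove finiteness, restrict $\Theta_N$ to $\GL(F)\times\bH$.  This
shows that $P_\Omega(F)$ is a Laurent polynomial in the elements $1-x$
and $1-z_j$, where $x$ runs through the variables of the $F_i$.
Substitute $-t$ for every $x$ and every $z_j$.  Then
$(-1)^dP_\Omega(F)$ becomes a Laurent polynomial in $1+t$, and we write
$\sum a_qt^q$ for its expansion.  There is a polynomial $u$ such that
$a_q=(-1)^qu(q)$ for all large $q$.

On the other hand, $(-1)^{|\mu|}\groth_\mu(F)$ becomes a polynomial in
$t$ with non-negative integer coefficients.  It contains $t^{|\mu|}$,
because $\ell(\mu_i)\le N$.  Since $P_\Omega$ alternates, we obtain
\[ a_q\ \ge\sum_{|\mu|+|\kappa|=q}|c_{\mu,\kappa}(\Omega)|\ \ge\ 0. \]
This forces $u=0$, so the coefficients of large degree vanish.
\end{proof}

\section{Quiver coefficients of tame and wild type}\label{S:tame}

We call $Q$ \emph{tame} if each component of its underlying graph is a
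Dynkin or extended Dynkin diagram.  This includes the oriented cycles,
and in particular the single loop.

\begin{thm}\label{T:tame}
\textup{(a)} Assume that $Q$ is tame or has a loop at every vertex.
Then $P_\br$ alternates from degree $\codim\pi(V_\br)$ for all $e$ and
$\br$.  In particular, Conjecture~\ref{C:buch} holds for $Q$.

\textup{(b)} Assume that $Q$ has no oriented cycles and is not tame.
Then there is a sequence $\br$ of multiples of unit vectors such that
$\pi$ is surjective, the constant term of $P_\br$ is at most $-2$, and
$-P_\br$ alternates from degree $0$.
\end{thm}

The proof of part (a) rests on the following lemma.

\begin{lemma}\label{L:tame}
If $Q$ is tame, then every non-singular fiber $Y$ of $\pi$ satisfies
$H^j(Y,\cO_Y)=0$ for $j>0$.
\end{lemma}

\begin{proof}
We may assume that $Q$ is connected.  Write $Y$ as the variety of flags
of type $\br$ in a representation $U$.  After replacing $U$ by
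$U/J^mU$, we may assume that $U$ is nilpotent.

We use the existence of Hall polynomials, in the form proved by Hubery
\cite{Hu}.  The nilpotent representations of $Q$ over any field are
divided into decomposition classes.  These are indexed independently of
the field, and there are finitely many for each dimension vector.  For
Dynkin quivers and oriented cycles they are isomorphism classes.  In
the remaining cases, a class records the isomorphism type of the
summands outside the homogeneous tubes.  It also records a partition
and a degree for each homogeneous tube that occurs, but not the
parameter of that tube.  For any classes $\alpha,\beta,\gamma$ there is
a polynomial in $q$ which, for every representation of class $\gamma$
over $\mathbb F_q$, counts the subrepresentations of class $\beta$ with
quotient of class $\alpha$.

A representation with all maps zero forms a class by itself.  It
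follows by induction on $m$ that the number of flags of type $\br$ in a
representation of a given class over $\mathbb F_q$ is a polynomial in
$q$.

Now consider the indecomposable summands of $U$, together with the
finitely many quasi-simple representations in the non-homogeneous
tubes.  They are defined over a finitely generated subring
$O\subset\C$.  After enlarging $O$, we may assume that the modules of
homomorphisms between them are free and commute with base change, and
that each endomorphism ring is the sum of $O$ and a nilpotent ideal.
Under any map $O\to\mathbb F_q$, the summands then stay absolutely
indecomposable, with the same dimension vectors and the same dimensions
of homomorphism spaces.  These data determine the decomposition class.

So $Y$ has a model over $O$ whose number of points is given by a single
polynomial in $q$, for all maps $O\to\mathbb F_q$.  By Katz's theorem
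\cite[Thm.~6.1.2]{HRV}, a non-singular projective variety with this
property has $h^{i,j}(Y)=0$ for $i\ne j$.
\end{proof}

The lemma also shows that the choice of a resolution in
\cite[Cor.~6.2]{Bu} and in Corollary~\ref{C:cyclic} is unnecessary.

\begin{cor}
Let $Q$ be a Dynkin quiver or an oriented cycle, let $\br$ be any
complete sequence, and put $\Omega=\pi(V_\br)$.  In the Dynkin case,
assume that $\Omega$ has rational singularities.  Then
$P_\Omega=P_\br$.
\end{cor}

\begin{proof}
There are finitely many nilpotent orbits, so $\Omega$ is an orbit
closure.  The stabilizer of a representation is connected and $V_\br$
is irreducible, so the fibers over the dense orbit are connected.  Now
apply Lemma~\ref{L:tame} and Theorem~\ref{T:formula}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tame}(a)]
For tame quivers, combine Lemma~\ref{L:tame} with
Theorem~\ref{T:signs}(a).  If every vertex has a loop, it is enough to
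show that $\pi$ is generically finite.

On $V_\br$, a loop at $i$ is an arbitrary endomorphism $u$ of $E_i$
with $u(E^{j-1}_i)\subset E^j_i$ for all $j$.  At a general point, $u$
is invertible on $E^m_i$, so $E^m_i=u^m(E_i)$.  The endomorphism and
the flag induced on $E_i/E^m_i$ form a general point of the cotangent
bundle of a partial flag variety.  The map from this cotangent bundle
that forgets the flag is generically finite, by Richardson's theorem
\cite{Rc}.  Hence a general point of $V_\br$ is isolated in its fiber.
\end{proof}

For part (b) we transport a quiver Grassmannian from a Kronecker
quiver, as Ringel does in \cite{Rn}.  We use an exceptional pair for
this, so that the result persists for general representations.

\begin{proof}[Proof of Theorem~\ref{T:tame}(b)]
Let $K_q$ be the quiver with $q$ arrows from $1$ to $2$.  Write
$\langle\,,\rangle$ for the Euler form and $(\,,)$ for its
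symmetrization.  We may replace $Q$ by a full subquiver, by taking $e$
to be zero at the other vertices.  So we may assume either that $Q=K_q$
with $q\ge3$, or that $Q$ consists of a full subquiver $Q'$ of extended
Dynkin type and one further vertex $v$ adjacent to it.

We claim that for some $q\ge3$ there is an exact and fully faithful
functor $\eta$ from representations of $K_q$ to representations of $Q$
which preserves $\Ext^1$, and whose image has the form
\begin{equation}\label{E:perp}
 \{U\mid\Hom(L,U)=\Ext^1(L,U)=0\}
\end{equation}
for some representation $L$.  If $Q=K_q$, we take $L=0$.

In the second case, let $\delta$ be the minimal imaginary root of $Q'$,
and let $U_2$ be the indecomposable projective representation of $Q$ at
$v$.  The form $(\delta,-)$ vanishes on the unit vectors of $Q'$ and is
negative on that of $v$, so $(\delta,\dim U_2)<0$.  Let $U_1$ be an
indecomposable preprojective representation of $Q'$.  Its dimension
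vector can be increased by any multiple of $\delta$, so we can arrange
that $(\dim U_1,\dim U_2)\le-3$.  Since
$\Hom(U_2,U_1)=\Ext^1(U_2,U_1)=0$, the pair $(U_1,U_2)$ is exceptional.

By \cite{CB}, the smallest subcategory that contains this pair and is
closed under kernels, cokernels, and extensions has the form
\eqref{E:perp}.  It is equivalent to the category of representations of
some $K_q$, by an exact functor that preserves $\Ext^1$.  The Euler
form is negative on $U_1\oplus U_2$, so $q\ge3$.  This proves the
claim.

Let $U$ be a general representation of $K_q$ with dimension vector
$(4,q+1)$.  Its subrepresentations with dimension vector
$\alpha=(1,q-1)$ are parametrized by the locus $C\subset\bP^3$ where a
general $q\times(q+1)$ matrix of linear forms has rank less than $q$.
This is a non-singular connected curve, on which the rank is exactly
$q-1$.  The Hilbert--Burch resolution
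$0\to\cO(-q-1)^q\to\cO(-q)^{q+1}\to\cO\to\cO_C\to0$ gives its genus as
\[ g=q\binom q3-(q+1)\binom{q-1}3=\frac{(q-1)(q-2)(2q+3)}6\ \ge\ 3. \]
The tangent space to $C$ at a subrepresentation $U'$ is
$\Hom(U',U/U')$.  Since $\langle(1,q-1),(3,2)\rangle=1$, it follows
that $\Ext^1(U',U/U')=0$.

Put $e=\dim\eta(U)$, and let $\alpha'$ be the dimension vector of $Q$
that corresponds to $\alpha$.  A subrepresentation $U''\subset\eta(U)$
with dimension vector $\alpha'$ satisfies $\Hom(L,U'')=0$ and
$\langle\dim L,\alpha'\rangle=0$.  It therefore belongs to
\eqref{E:perp}.  So $\eta$ induces a bijective morphism from $C$ to the
scheme of these subrepresentations.  This scheme has one-dimensional
tangent spaces, so it is isomorphic to $C$.  Moreover
$\Ext^1(U'',\eta(U)/U'')=0$ at each of its points.

Number the vertices so that $t(a)<h(a)$ for every arrow.  Let
$\epsilon_i$ be the unit vectors, put $\beta'=e-\alpha'$, and take
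\[ \br=(\beta'_1\epsilon_1,\dots,\beta'_n\epsilon_n,\
 \alpha'_1\epsilon_1,\dots,\alpha'_n\epsilon_n). \]
Then $V_\br$ is the variety of representations together with a
subrepresentation of dimension vector $\alpha'$.  The cokernel of the
differential of $\pi$ is the space $\Ext^1$ from the subrepresentation
to the quotient \cite[\S3]{Sc}.  So $\pi$ is smooth along its fiber $C$
over $\eta(U)$.  It follows that $\pi$ is surjective, and that its
general fiber is a connected curve of genus $g$.  The constant term of
$P_\br$ is $1-g\le-2$ by Theorem~\ref{T:formula}(a), and $-P_\br$
alternates by Theorem~\ref{T:signs}(b).
\end{proof}

\end{document}
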